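# The dimension of the singular set for elliptic systems with general growth and VMO coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isernia, Leone and Verde proved that weak solutions of $-\operatorname{div}a(x,u,Du)=b(x,u,Du)$ are Hölder continuous outside a closed null set when $a$ has Orlicz growth, is VMO in $x$ and is continuous in $u$. Under weaker hypotheses we prove that the singular set has Hausdorff dimension at most $n-\min\{2,p\}-\varepsilon$, where $p$ is the lower growth exponent. The number $\varepsilon>0$ does not depend on the moduli of continuity in $x$ and $u$. Examples with fractal singular sets show that the threshold $n-\min\{2,p\}$ is optimal for $1<p\le2$.

## 1. Setting and results

### 1.1 Hypotheses

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, and $\mathbb M=\mathbb R^{N\times n}$. We write $\langle f\rangle_B$ for the mean of $f$ over $B$, and $\lambda B$ for the concentric dilate of a ball.

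Let $\varphi\in C^1[0,\infty)\cap C^2(0,\infty)$ be an $N$-function with
$$0<p-1\le \frac{t\varphi''(t)}{\varphi'(t)}\le q-1,\qquad \varphi'(1)=1. \tag{1}$$
The last condition is a normalisation. Put
$$g(t)=\frac{\varphi'(t)}t,\qquad V(\xi)=\sqrt{g(|\xi|)}\,\xi,\qquad p_\infty=\liminf_{t\to\infty}\frac{\log\varphi(t)}{\log t}\ge p .$$
We study weak solutions $u\in W^{1,\varphi}(\Omega,\mathbb R^N)$ of
$$-\operatorname{div}a(x,u,Du)=b(x,u,Du). \tag{2}$$

Fix $s\in\{0,1\}$, $\Lambda\ge1$ and $\rho_0\in(0,1]$. Let $\varpi,\omega,W$ be bounded nondecreasing functions tending to $0$ at $0$, with $\omega\le1$ concave and $W\le\Lambda$. The Borel maps $a,b$ satisfy the following, for all values of the variables.

- **(A1)** $a(x,z,\cdot)\in C^0(\mathbb M)\cap C^1(\mathbb M\setminus\{0\})$, $|a(x,z,0)|\le\Lambda s$, and
$$D_\xi a(x,z,\xi)\xi':\xi'\ge\Lambda^{-1}g(|\xi|)|\xi'|^2,\qquad |D_\xi a(x,z,\xi)|\le\Lambda g(|\xi|).$$
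- **(A2)** $|D_\xi a(x,z,\xi+\xi')-D_\xi a(x,z,\xi)|\le g(|\xi|)\,\varpi(|\xi'|/|\xi|)$ for $0<|\xi'|\le|\xi|/2$.
- **(A3)** $|a(x,z,\xi)-a(x,z',\xi)|\le\Lambda\,\omega(|z-z'|)\,\varphi'(s+|\xi|)$.
- **(A4)** For each ball $B\subset\Omega$ of radius $r\le\rho_0$ there is $w_B:B\to[0,\Lambda]$ with $\langle w_B\rangle_B\le W(r)$ and
$$|a(x,z,\xi)-\langle a(\cdot,z,\xi)\rangle_B|\le w_B(x)\,\varphi'(s+|\xi|).$$
- **(A5)** $|b(x,z,\xi)|\le\Lambda\varphi'(s+|\xi|)$.

The hypotheses with $s=0$ imply those with $s=1$. A constant is *universal* if it depends only on $n,N,p,q,\Lambda,\varpi$.

A pair $(\varphi,A)$ is *admissible* if $\varphi$ satisfies (1) and $A=A(\xi)$ satisfies (A1), (A2) and $A(0)=0$. The *frozen fields*
$$A(\xi)=\langle a(\cdot,z,\xi)-a(\cdot,z,0)\rangle_B\qquad(B\subset\Omega\text{ a ball},\ z\in\mathbb R^N)$$
give admissible pairs. Admissibility is preserved by the rescaling
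$$\varphi^t(\tau)=\frac{\varphi(t\tau)}{t\varphi'(t)},\qquad A^t(\xi)=\frac{A(t\xi)}{\varphi'(t)}.$$
Call $(\varphi_0,A_0)$ a *tangent pair* if $\varphi^{t_j}\to\varphi_0$ in $C^1_{\rm loc}$ and $A_j^{t_j}\to A_0$ locally uniformly, for some frozen fields $A_j$ and some $t_j\to0$. Our condition at $\xi=0$ is the following.

- **(Z)** For every tangent pair, every $W^{1,\varphi_0}$ weak solution of $\operatorname{div}A_0(Dh)=0$ in a ball is $C^1$ in that ball.

**These hypotheses include those of [ILV].** Conditions $(H_1)$–$(H_7)$ there give (A1)–(A5) with $s=0$ and $\varpi(t)=Ct^{\beta_0}$. That paper also assumes that $a(x,z,t\xi)/\varphi'(t)\to\xi$ as $t\to0$, uniformly in $x$, $z$ and $|\xi|=1$. This forces $A_0(\xi)=\varphi_0'(|\xi|)\xi/|\xi|$.

By Arzelà–Ascoli, (A1) and (A2) pass to $A_0$. Hence $\varphi_0\in C^2(0,\infty)$, $t\varphi_0''(t)\approx\varphi_0'(t)$, and
$$|\varphi_0''(t+\tau)-\varphi_0''(t)|\le C\varphi_0''(t)(|\tau|/t)^{\beta_0}\qquad(|\tau|\le t/2).$$
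Under these conditions $\varphi_0$-harmonic maps are locally $C^{1,\alpha}$ by [DSV]. So (Z) holds.

Condition (Z) also holds for nondegenerate systems, where $g\approx1$ near $0$ and $D_\xi a(x,z,\cdot)$ is continuous at $0$ uniformly in $(x,z)$. In that case every $A_0$ is linear.

### 1.2 Previous results

For general systems with merely continuous or VMO coefficients, the known conclusion is partial Hölder continuity outside a set of **Lebesgue measure zero**. This is due to Foss–Mingione [FM] and Bögelein–Duzaar–Habermann–Scheven [BDHS] for power growth, and to Ok [O] and Isernia–Leone–Verde [ILV] for Orlicz growth.

The dimension estimates known to me need additional assumptions.

- The bound $n-2$ is classical for smooth autonomous systems and for quasilinear systems $\operatorname{div}(A(x,u)Du)=0$. For $p$-growth in low dimensions $n\le p+2$, Campanato [C] obtained Hölder continuity, with some exponent, outside a set of dimension at most $n-p$.
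- For $\alpha$-Hölder coefficients, Mingione proved the bound $n-2\alpha$ for $a(x,Du)$ [M1]. For $a(x,u,Du)$ he proved a bound $n-\delta$, where $\delta\le2\alpha$ is in general also limited by a Gehring exponent [M2].
- For minimisers with $\alpha$-Hölder coefficients, Kristensen–Mingione [KM1] treated convex integrands. Recently De Filippis–Kristensen–Mingione–Strong [DKMS], extending [KM2], obtained dimension less than $n$ for quasiconvex integrands. For general integrands $F(x,u,Du)$, the codimension obtained in [KM1, DKMS] is at most $\alpha$.

The bounds in the last two items tend to $n$ as $\alpha\to0$.

### 1.3 New results

Write
$$M(f;B)=\langle|f|^2\rangle_B,\qquad E(f;B)=\big\langle|f-\langle f\rangle_B|^2\big\rangle_B .$$
Set $G=V(Du)$, $M(B)=M(G;B)$ and $E(B)=E(G;B)$. Let $\Omega_0$ be the open set of points having a neighbourhood $U$ with
$$\lim_{r\to0}\ \sup_{y\in U}\frac{E(B_r(y))}{1+M(B_r(y))}=0,$$
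and let $\Sigma=\Omega\setminus\Omega_0$. We denote by $K^r$ the open $r$-neighbourhood of a set $K$. A negative dimension bound means that the set is empty.

**Theorem 1.** *Assume (A1)–(A5) with $s=1$, and (Z). There is a universal $\varepsilon>0$ such that every weak solution of (2) has the following properties.*

1. *$u\in W^{1,m}_{\rm loc}(\Omega_0)$ for all $m<\infty$, so $u\in C^{0,\alpha}_{\rm loc}(\Omega_0)$ for all $\alpha<1$. If $W(t)+\omega(t)=O(t^\alpha)$ for some $\alpha>0$, then $Du$ is locally Hölder continuous in $\Omega_0$.*
2. *$\dim_{\mathcal H}\Sigma\le n-\min\{2,p_\infty\}-\varepsilon$.*
3. *If $a$ does not depend on $z$, or if $u$ is continuous, then $|K^r|=O(r^{2+\varepsilon})$ as $r\to0$ for every compact $K\subset\Sigma$. In particular $\dim_{\mathcal H}\Sigma\le n-2-\varepsilon$.*

Thus "measure zero" in [ILV] improves to codimension greater than $\min\{2,p\}$. For Hölder coefficients, $\Sigma$ is the usual singular set of $Du$. So for systems satisfying (A2) and (Z), part 3 replaces Mingione's bound $n-2\alpha$ by $n-2-\varepsilon$, for every $\alpha>0$.

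Condition (Z) is needed only where the gradient vanishes.

**Theorem 2.** *Assume (A1)–(A5) with $s=0$, but not (Z). Then $u\in W^{1,m}_{\rm loc}(\Omega_0)$ for all $m<\infty$, and the Hausdorff dimension bounds of Theorem 1 hold for*
$$\Sigma\setminus\{x:\ \lim_{r\to0}M(B_r(x))=0\}.$$

A compact set $K$ is *$d$-regular* if it carries a measure $\nu$ with $\nu(B_r(y))\approx r^d$ for $y\in K$ and $r\le1$. Products of Cantor sets give examples for every $d\in(0,n)$.

**Theorem 3.** *Let $1<p<n$, $0<d<n-p$ and $\varphi(t)=t^p/p$. Let $K\subset\mathbb R^n$ be $d$-regular and $\Omega=K^1$. There are $N$, a field $a(z,\xi)$ satisfying all the hypotheses of [ILV], and a weak solution $u\in W^{1,p}(\Omega,\mathbb R^N)$ of $\operatorname{div}a(u,Du)=0$, such that $u$ is smooth off $K$ and $|u(x)|\to\infty$ as $\operatorname{dist}(x,K)\to0$. In particular $\Sigma=K$.*

For $1<p\le2$ and $n>p$, the supremum of $\dim_{\mathcal H}\Sigma$ over all these systems with $p$-growth is therefore exactly $n-p$, and it is not attained. For $p>2$, I do not know whether $n-2$ is optimal.

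**Method.** Borrowing second derivatives from a frozen problem is an idea of [KM1]. Counting singular balls scale by scale is in the spirit of the porosity argument of [KM2]. The new point is to weigh these balls with the energy measure $|G|^2dx$. On a singular ball the excess $E$ is a fixed fraction of the energy $M$. This yields a closed recursion in which the freezing error only has to be small, with no rate.

## 2. Standard tools

In Sections 2–5 the constants $c,C$, and those implicit in $\approx$, are universal unless stated otherwise.

By (1), $\varphi(t)\le t\varphi'(t)\le q\varphi(t)$, and $\lambda^{p-1}\varphi'(t)\le\varphi'(\lambda t)\le\lambda^{q-1}\varphi'(t)$ for $\lambda\ge1$. Hence $|V(\xi)|^2\approx\varphi(|\xi|)$, and $g(t)\approx g(t')$ when $t\approx t'$. We also get Young's inequalities: for $\delta,\zeta\in(0,1]$,
$$\varphi'(t)\tau\le\delta\varphi(\tau)+C\delta^{-\frac1{p-1}}\varphi(t),\qquad \zeta^{q-1}\varphi'(t)\tau\le\delta\zeta^q\varphi(t)+C_\delta\varphi(\tau). \tag{3}$$

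For $P,P'\in\mathbb M$ and $R=|P|+|P'|>0$, it is shown in [DE] that
$$\int_0^1g(|P+t(P'-P)|)\,dt\approx g(R),\qquad |V(P)-V(P')|^2\approx g(R)|P-P'|^2 . \tag{4}$$
So admissible pairs satisfy
$$\begin{aligned}(A(P)-A(P')):(P-P')&\ge c\,|V(P)-V(P')|^2,\\ |A(P)-A(P')|&\le C\sqrt{g(R)}\,|V(P)-V(P')|.\end{aligned} \tag{5}$$

We use five further known facts.

- **Sobolev–Poincaré** [DE]. There is $\vartheta<1$ such that $\langle\varphi(|w-\langle w\rangle_B|/r)\rangle_B\le C\langle\varphi(|Dw|)^\vartheta\rangle_B^{1/\vartheta}$ on balls of radius $r$. Also $\int_B\varphi(|w|/r)\le C\int_B\varphi(|Dw|)$ for $w\in W_0^{1,\varphi}(B)$.
- **Gehring's lemma** [G, Ch. 6]. Let $0\le f\in L^1(B)$ and $\vartheta<1$. If $\langle f\rangle_{B'/2}\le C\langle f^\vartheta\rangle_{B'}^{1/\vartheta}$ for all balls $B'\subset B$, then $\langle f^\gamma\rangle_{B/2}^{1/\gamma}\le C'\langle f\rangle_B$. Here $\gamma>1$ and $C'$ depend only on $n,C,\vartheta$.
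- **Iteration** [G, Lemma 6.1]. If $f\ge0$ is bounded on $[\frac12,\frac34]$ and $f(\rho)\le\frac12f(\rho')+X(\rho'-\rho)^{-2}$ for $\rho<\rho'$, then $f(\frac12)\le CX$.
- **Density** [G, Ch. 2]. If $f\in L^1_{\rm loc}$ and $0<d<n$, then $r^{-d}\int_{B_r(x)}|f|\to0$ for $\mathcal H^d$-almost every $x$.
- **Gurov–Reshetnyak** [GR]. For each $m<\infty$ there is $\delta(n,m)>0$ with the following property. If $0\le f\in L^1(Q_0)$ and $\langle|f-\langle f\rangle_Q|\rangle_Q\le\delta\langle f\rangle_Q$ for all subcubes $Q$ of the cube $Q_0$, then $f\in L^m(Q_0)$.

Let $B\Subset\Omega$ have radius $r\le1$. We have $a(x,z,\xi):\xi\ge c\varphi(|\xi|)-Cs$ and $|a|+|b|\le C\varphi'(s+|\xi|)$. Test (2) with $\zeta^q(u-\langle u\rangle_B)$, where $\zeta$ is a cut-off, and use (3). This gives
$$M(B/2)\le C\big\langle\varphi(|u-\langle u\rangle_B|/r)\big\rangle_B+Cs. \tag{6}$$
Sobolev–Poincaré and Gehring's lemma then give a universal $\gamma>1$ with
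$$\big\langle(s+|G|^2)^\gamma\big\rangle_{B/2}^{1/\gamma}\le C(s+M(B)). \tag{7}$$

Finally, let $\iota\in\{0,1\}$, $\mathcal M=\iota+M$ and $e=E/\mathcal M$. If $B'\subset B$ is measurable, $|B'|\ge\lambda|B|$ and $e(B)\le\lambda/100$, then
$$\tfrac12\mathcal M(B)\le\mathcal M(B')\le2\mathcal M(B),\qquad e(B')\le2e(B)/\lambda. \tag{8}$$
Indeed, $\iota+|\langle G\rangle_B|^2=(1-e(B))\mathcal M(B)$. By the triangle inequality, the square root of this number differs from $\mathcal M(B')^{1/2}$ by at most $(E(B)/\lambda)^{1/2}\le\mathcal M(B)^{1/2}/10$. Also $E(B')\le E(B)/\lambda$.

## 3. Frozen systems

In this section $(\varphi,A)$ is admissible, $v\in W^{1,\varphi}(B)$ solves $\operatorname{div}A(Dv)=0$ in a ball $B$ of radius $r$, and $H=V(Dv)$.

Estimates of the following type appear in [DE, DSV]. We prove the form that we need.

**Lemma 4.** *$H\in W^{1,2}_{\rm loc}(B)$, and every ball $B'\subset B$ of radius $r'$ satisfies*
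$$\int_{B'/2}|DH|^2\le\frac C{r'^2}\int_{B'}|H-\langle H\rangle_{B'}|^2. \tag{9}$$

*Proof.* By scaling let $B'=B_1$. Fix $Q\ne0$ and put $X=\|H-V(Q)\|_{L^2(B_1)}$. Since $V$ is a homeomorphism of $\mathbb M$, it suffices to show $\|DH\|_{L^2(B_{1/2})}\le CX$.

Let $\chi$ be a cut-off on $\mathbb M$ with $\chi=1$ for $|\xi|\le|Q|/4$, $\chi=0$ for $|\xi|\ge|Q|/2$, and $|D\chi|\le C/|Q|$. Put $A_1=\chi A$ and $A_2=(1-\chi)A$. Then $|DA_i(\xi)|\le Cg(|\xi|)$, so both fields satisfy the second inequality in (5).

With $Y=|V(P)-V(Q)|+|V(P')-V(Q)|$, we claim that
$$|A_2(P')-A_2(P)|\,|P-Q|+|A_1(P')-A_1(P)|\,|P|\le C\,|V(P')-V(P)|\,Y. \tag{10}$$

The first term vanishes unless $R=|P|+|P'|\ge|Q|/4$, so assume this. If $|P'|\le2(|P|+|Q|)$, then $R\approx|P|+|Q|$. Otherwise $R\approx|P'|+|Q|$ and $|P-Q|\le|P'-Q|$. In both cases (4) gives $\sqrt{g(R)}\,|P-Q|\le CY$.

The second term vanishes unless $\min\{|P|,|P'|\}\le|Q|/2$. In that case $|V(Q)|\le CY$, so $\sqrt{g(R)}\,|P|\le C(|V(P)|+|V(P')|)\le CY$. This proves (10). For the same reason,
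$$|A_1(P)|\,|Q|\le C|V(P)-V(Q)|^2. \tag{11}$$

Write $\tau_hf=f(\cdot+h)-f$. Fix $0<\delta<1/4$ and put
$$f(\rho)=\sup_{|h|\le\delta}\int_{B_\rho}|\tau_hH|^2\le4X^2,\qquad \tfrac12\le\rho\le\tfrac34 .$$
Let $\rho<\rho'$ and $d=\rho'-\rho$. We show that
$$f(\rho)\le\tfrac12f(\rho')+C\delta^2d^{-2}X^2. \tag{12}$$

This is clear if $d\le2\delta$. Otherwise take a cut-off $\zeta\in C_c^\infty(B_{\rho+d/2})$ with $\zeta=1$ on $B_\rho$ and $|D^j\zeta|\le Cd^{-j}$ for $j=1,2$. Put $P_t(x)=Dv(x+th)$. Test the equations for $v$ and $v(\cdot+h)$ with
$$\zeta(\tau_hv-Qh)=\zeta\int_0^1(P_t-Q)h\,dt.$$
Subtracting and using (5), we get
$$\begin{aligned}c\int\zeta|\tau_hH|^2\le{}&-\int_0^1\!\!\int\tau_h[A_2(Dv)]:\big((P_t-Q)h\otimes D\zeta\big)\,dx\,dt\\&-\int_0^1\!\!\int\tau_h[A_1(Dv)]:\big(P_th\otimes D\zeta\big)\,dx\,dt\\&+\int A_1(Dv):\big(Qh\otimes\tau_{-h}D\zeta\big)\,dx .\end{aligned}$$
By (11), the last integral is at most $C\delta^2d^{-2}X^2$. In the first two, write
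$$\tau_h[A_i(Dv)]=(A_i(P_1)-A_i(P_t))-(A_i(P_0)-A_i(P_t))$$
and apply (10) with $P=P_t$. Since $|th|<d/2$, Cauchy–Schwarz bounds their sum by $C\delta d^{-1}f(\rho')^{1/2}X$. This proves (12).

The iteration lemma gives $f(1/2)\le C\delta^2X^2$ for all small $\delta$, which proves the lemma. ∎

The next lemma produces the gain $\varepsilon$.

**Lemma 5.** *For every $\delta>0$ there is $\delta'>0$, depending only on $\delta$ and universal constants, with the following property. If $\int_B|H|^2\le m$, and $F\subset B/2$ is measurable with $\int_F|H|^2\le\delta'm$, then $r^2\int_F|DH|^2\le\delta m$.*

*Proof.* We use only (9), which is homogeneous in $H$. So we may take $B=B_1$ and $m=1$. Suppose that $H_j$ satisfy (9) and $\int_{B_1}|H_j|^2\le1$, and that $F_j\subset B_{1/2}$ satisfy $\int_{F_j}|H_j|^2\to0$ and $\int_{F_j}|DH_j|^2>\delta$.

By (9), the Sobolev–Poincaré inequality and Gehring's lemma, $|DH_j|^2$ is bounded in $L^{\gamma_1}(B_{3/4})$ for some $\gamma_1>1$. Along a subsequence, $H_j\to H_0$ strongly in $L^2(B_{3/4})$ and weakly in $W^{1,2}$, and $|DH_j|^2\rightharpoonup f$ in $L^{\gamma_1}$.

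Pass to the limit in (9) and use Poincaré's inequality. This gives $\int_{B'/2}f\le C\int_{B'}|DH_0|^2$ for all balls $B'\subset B_{3/4}$. Hence $f\le C|DH_0|^2$ almost everywhere. In particular $f=0$ almost everywhere on $Z=\{H_0=0\}$, so $\int_Z|DH_j|^2\to0$.

On the other hand $\int_{F_j}|H_0|^2\to0$, so $|F_j\setminus Z|\to0$. By Hölder's inequality, $\int_{F_j\setminus Z}|DH_j|^2\to0$. This is a contradiction. ∎

**Lemma 6.** *Let $\lambda>0$ and $\iota\in\{0,1\}$. If $\iota=1$, assume (Z) and let $A$ be a frozen field. There is $\delta\in(0,\frac12)$, independent of $A,v,B$, such that*
$$E(H;B)\le\delta(\iota+M(H;B))\quad\Longrightarrow\quad E(H;\sigma B)\le\lambda E(H;B)\ \text{ for some }\sigma\in[\delta,\tfrac12].$$
*If $\iota=0$, then $\delta$ depends only on $\lambda$ and universal constants.*

*Proof.* Suppose there are counterexamples $v_j$ on $B_1$ with $\delta_j\to0$. When $\iota=0$ we allow the whole admissible pair to vary with $j$. Let $E_j,M_j$ be their excesses and energies on $B_1$. Then $0<E_j\le M_j$. We pass to subsequences freely, and assume $\kappa_j:=(E_j/M_j)^{1/2}\to\kappa$.

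Define $t_j$ by $t_j\varphi'(t_j)=M_j$. Rescale the pair by $t_j$ and divide $v_j$ by $t_j$. Call the resulting objects $\varphi_j,A_j,V_j,v_j$, and put $H_j=V_j(Dv_j)$. Then
$$M(H_j;B_1)=1,\qquad E(H_j;B_1)=\kappa_j^2,\qquad E(H_j;B_\sigma)>\lambda\kappa_j^2\quad(\delta_j\le\sigma\le\tfrac12).$$
By Lemma 4, $k_j=(H_j-\langle H_j\rangle_{B_1})/\kappa_j$ converges in $L^2(B_{1/2})$ and almost everywhere to some $k$. We have $E(k;B_\sigma)\ge\lambda$ for all $\sigma\le\frac12$. We reach a contradiction by showing that $k$ is continuous.

*Case $\kappa>0$.* Since $\kappa_j^2M_j\le\delta_j(\iota+M_j)$, we must have $\iota=1$ and $t_j\to0$. By Arzelà–Ascoli, $(\varphi_j,A_j)$ converges to a tangent pair $(\varphi_0,A_0)$, and $V_j^{-1}\to V_0^{-1}$ locally uniformly. Also $H_j\to H_0=\kappa k+\text{const}$ in $L^2(B_{1/2})$ and almost everywhere.

We have $|Dv_j|+|A_j(Dv_j)|\le C(1+|H_j|^2)$. By Vitali's theorem, $Dv_j\to Dh=V_0^{-1}(H_0)$ and $A_j(Dv_j)\to A_0(Dh)$ in $L^1(B_{1/2})$, for some $h\in W^{1,\varphi_0}(B_{1/2})$. So $\operatorname{div}A_0(Dh)=0$, and (Z) shows that $k$ is continuous.

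*Case $\kappa=0$.* Define $Q_j$ by $V_j(Q_j)=\langle H_j\rangle_{B_1}$. Since $|V_j(Q_j)|^2=1-\kappa_j^2$, we have $|Q_j|\le1$ and $|Q_j|\to1$. Put
$$T_j(y)=\kappa_j^{-1}\big(V_j^{-1}(V_j(Q_j)+\kappa_jy)-Q_j\big).$$
Then $T_j(0)=0$. By (4), on each bounded set $T_j$ is bi-Lipschitz with universal constants for large $j$. So $T_j\to T$ locally uniformly, with $T$ bi-Lipschitz. Let $\mathbb A=\lim DA_j(Q_j)$. Using (A2), we have almost everywhere
$$\frac{Dv_j-Q_j}{\kappa_j}=T_j(k_j)\to T(k),\qquad \frac{A_j(Dv_j)-A_j(Q_j)}{\kappa_j}\to\mathbb A\,T(k).$$

Both sequences are bounded by $C(|k_j|+\kappa_j|k_j|^2)$. Where $|Dv_j|\le2$, this follows from (4) and (5). Elsewhere both numerators are at most $C|H_j|^2\le C\kappa_j^2|k_j|^2$.

So both sequences converge in $L^1(B_{1/2})$. Hence $T(k)=Dw\in L^2$ for some $w$ with $\operatorname{div}(\mathbb A Dw)=0$. This system is elliptic with constant coefficients, so $w$ is smooth and $k$ is continuous. ∎

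## 4. Balls centred at singular points

From now on we assume the hypotheses of Theorem 1 or of Theorem 2. For a ball $B\Subset\Omega$ of radius $r$, put
$$\Theta(B)=r\,\varphi^{-1}(1+M(B))\ge r.$$
If $a$ does not depend on $z$, put instead $\Theta(B)=r$, and take $\omega=0$.

**Lemma 7.** *If $\Theta(B)\le\rho_0$, there are a frozen field $A$ and a solution $v$ of $\operatorname{div}A(Dv)=0$ in $B/2$ such that $H=V(Dv)$ satisfies*
$$\langle|G-H|^2\rangle_{B/2}\le\eta(\Theta(B))\,(s+M(B)).$$
*Here $\eta(t)=C(W(t)+\omega(t)+t)^\beta$, with $C$ and $\beta>0$ universal.*

*Proof.* All means are over $B/2$. Let $z_0=\langle u\rangle$, $\bar a(\xi)=\langle a(\cdot,z_0,\xi)\rangle$ and $A=\bar a-\bar a(0)$. By the Browder–Minty theorem there is a solution $v\in u+W^{1,\varphi}_0(B/2)$. Testing with $v-u$ and using (3) gives $\langle\varphi(|Dv|)\rangle\le CM(B)$.

Put $k=w_{B/2}+\Lambda\omega(|u-z_0|)\le2\Lambda$. By (A3) and (A4),
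$$|\bar a(Du)-a(x,u,Du)|\le k\,\varphi'(s+|Du|).$$
The inequalities of Poincaré and Jensen give $\langle k\rangle\le C\kappa$, where $\kappa=W(\Theta(B))+\omega(\Theta(B))+\Theta(B)$.

Test both equations with $u-v$. By (5), (A5), (3) and Poincaré's inequality, for $\delta\in(0,1]$,
$$\begin{aligned}c\langle|G-H|^2\rangle&\le\langle k\,\varphi'(s+|Du|)\,|Du-Dv|\rangle+\Lambda\langle\varphi'(s+|Du|)\,|u-v|\rangle\\&\le C(\delta+r)(s+M(B))+C\delta^{-\frac1{p-1}}\langle k\,\varphi(s+|Du|)\rangle .\end{aligned}$$
By Hölder's inequality and (7), the last mean is at most $C\kappa^{1-1/\gamma}(s+M(B))$. Take $\beta=(1-\frac1\gamma)(1-\frac1p)$ and $\delta=\min\{1,\kappa^\beta\}$. ∎

**Lemma 8.** *Let $\iota\in\{0,1\}$, and assume (Z) if $\iota=1$. There is $\varepsilon_\iota\in(0,1)$, with $\varepsilon_0$ universal, such that for each $L\ge1$ there is $t_\iota(L)\in(0,\rho_0]$ with the following property. Suppose $B=B_r(x)\Subset\Omega$ satisfies*
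$$\Theta(B)<t_\iota(L),\qquad E(B)<\varepsilon_\iota(\iota+M(B)), \tag{13}$$
*and*
$$s+M(B')\le L(\iota+M(B'))\quad\text{for all concentric }B'\subset B\text{ with }\Theta(B')\le\Theta(B). \tag{14}$$
*Then $\liminf_{\rho\to0}\Theta(B_\rho(x))=0$, and*
$$E(B_\rho(x))\le\psi(\rho/r)\,(\iota+M(B_\rho(x)))\qquad(\rho\le r).$$
*Here $\psi(t)\to0$ as $t\to0$, and $\psi$ does not depend on $B$. If $W+\omega=O(t^\alpha)$, then $\psi(t)=O(t^{\alpha'})$ for some $\alpha'>0$.*

*Proof.* Write $\mathcal M=\iota+M$ and $e=E/\mathcal M$. Take $\delta$ from Lemma 6 with $\lambda=2^{-n-4}$, and set
$$\sigma_0=\delta/2,\qquad \varepsilon_\iota=\min\{\sigma_0^n/100,\ 2^{-n-4}\delta\}.$$
Choose $t=t_\iota(L)$ with $5\delta^{-n}L\,\eta(t)\le\varepsilon_\iota/2$.

Suppose that $e(B)\le\varepsilon_\iota$, $\Theta(B)\le t$ and $s+M(B)\le L\mathcal M(B)$. Put $\bar\eta=L\eta(\Theta(B))\le\varepsilon_\iota$, and take $H$ from Lemma 7. Then
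$$E(H;B/2)\le2^{n+1}(e(B)+\bar\eta)\mathcal M(B)\le\tfrac\delta4\mathcal M(B).$$
By (8) and the triangle inequality, $\iota+M(H;B/2)\ge\frac14\mathcal M(B)$. So Lemma 6 applies on $B/2$. It gives $\sigma\in[\sigma_0,\frac14]$ with $E(H;\sigma B)\le\frac18(e(B)+\bar\eta)\mathcal M(B)$. Therefore
$$E(\sigma B)\le\tfrac14(e(B)+\bar\eta)\mathcal M(B)+2\delta^{-n}\bar\eta\,\mathcal M(B).$$
By (8) and the concavity of $\varphi^{-1}$,
$$e(\sigma B)\le\tfrac12e(B)+5\delta^{-n}\bar\eta\le\varepsilon_\iota,\qquad \Theta(\sigma B)\le\tfrac12\Theta(B).$$

By (14) this step can be repeated. We obtain radii $r_0=r$ and $r_{k+1}\in[\sigma_0r_k,r_k/4]$ such that $\Theta(B_{r_k})\le2^{-k}t$ and
$$e(B_{r_{k+1}})\le\tfrac12e(B_{r_k})+5\delta^{-n}L\,\eta(2^{-k}t).$$
So $e(B_{r_k})\to0$ at a rate independent of $B$. The rate is geometric if $W+\omega=O(t^\alpha)$.

For $r_{k+1}<\rho\le r_k$, (8) gives $e(B_\rho)\le2\sigma_0^{-n}e(B_{r_k})$, and $\rho/r\ge\sigma_0^{k+1}$. The lemma follows. ∎

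**Corollary 9.** *There are $t_*\in(0,\rho_0]$ and $L\ge1$ such that every ball $B\Subset\Omega$ centred in $\Sigma$ with $\Theta(B)<t_*$ satisfies*
$$s+M(B)\le L\,M(B),\qquad \varepsilon_0M(B)\le E(B). \tag{15}$$

*Proof.* Apply Lemma 8 with $\iota=s$ and $L=1$, so that (14) is trivial. The strict inequalities (13) persist under small translations of $B$. So a ball satisfying them has its centre in $\Omega_0$. Hence
$$E(B)\ge\varepsilon_s(s+M(B))\quad\text{if $B$ is centred in $\Sigma$ and }\Theta(B)<t_s(1). \tag{16}$$
For $s=0$ this is the claim.

Let $s=1$. Since $E\le M$, (16) gives the first inequality of (15) with $L=1/\varepsilon_1$. Put $t_*=\min\{t_1(1),t_0(L)\}$. Then (14) holds with $\iota=0$. If $E(B)<\varepsilon_0M(B)$, Lemma 8 with $\iota=0$ gives concentric balls along which $\Theta\to0$ and $E/M\to0$. This contradicts (16). ∎

## 5. Energy near the singular set

Let $\mu=|G|^2dx$. The following is the main estimate.

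**Proposition 10.** *There are a universal $\varepsilon_*>0$ and a number $t_{**}>0$ with the following property. Let $K\subset\Sigma$ be bounded. Suppose that $B_R(x)\Subset\Omega$ and $\Theta(B_\rho(x))<t_{**}$ for all $x\in K$ and $\rho\le R$. Then*
$$\mu(K^\rho)\le C(\rho/R)^{2+\varepsilon_*}\mu(K^R)\qquad(0<\rho\le R).$$

*Proof.* We shall choose a universal $\theta\in(0,1/16)$. Then we take $t_{**}\le t_*$ with $L\eta(t_{**})\le\theta^3$.

*Local step.* Let $x_0\in K$, $r\le R$ and $B=B_r(x_0)$. Take $H$ from Lemma 7. By (15),
$$\int_{B/2}|G-H|^2\le\theta^3\mu(B). \tag{17}$$
Hence $\int_{B/2}|H|^2\le4\mu(B)$, and Lemma 4 gives $r^2\int_{B/4}|DH|^2\le C\mu(B)$.

Let $\{x_i\}$ be a maximal $\theta r$-separated subset of $K\cap\frac18B$. Put $B_i=B_{2\theta r}(x_i)$ and $F=\bigcup_iB_i$. These balls overlap at most $5^n$ times, and
$$(K\cap\tfrac18B)^{\theta r}\subset F\subset B/4.$$
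Each $B_i$ satisfies (15). By Poincaré's inequality for $H$ and (17),
$$\varepsilon_0\,\mu(F)\le\sum_i\int_{B_i}|G-\langle H\rangle_{B_i}|^2\le C\theta^2\Big(r^2\int_F|DH|^2+\theta\mu(B)\Big). \tag{18}$$

A first consequence is $\mu(F)\le C\theta^2\mu(B)$. With (17), this gives $\int_F|H|^2\le C\theta^2\mu(B)$. Now apply Lemma 5 on $B/2$ with $m=4\mu(B)$. It shows that $r^2\int_F|DH|^2\le o(1)\mu(B)$ as $\theta\to0$, at a universal rate. Returning to (18), we can fix a universal $\theta$ such that
$$\mu\big((K\cap\tfrac18B)^{\theta r}\big)\le\tfrac12\,17^{-n}\theta^2\mu(B).$$

*Global step.* Sum this over a maximal $r/8$-separated set of centres $x_0\in K$. The balls $\frac18B$ cover $K$. The balls $B$ lie in $K^r$ and overlap at most $17^n$ times. Thus
$$\mu(K^{\theta r})\le\tfrac12\theta^2\mu(K^r)\qquad(r\le R).$$
Define $\varepsilon_*$ by $\theta^{\varepsilon_*}=\frac12$ and iterate. ∎

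### Proof of Theorems 1 and 2

Put $\varepsilon=\min\{\varepsilon_*,\gamma-1\}$.

**Counting.** Let $K$ be as in Proposition 10, and let $\delta>0$ and $\rho\le R$. Consider a $2\rho$-separated subset of
$$K(\delta,\rho)=\{x\in K:\ M(B_\rho(x))\ge\delta\}.$$
The balls of radius $\rho$ about its points are disjoint and lie in $K^\rho$. So it has at most $C_K\delta^{-1}\rho^{2+\varepsilon_*-n}$ points, with $C_K$ independent of $\rho$ and $\delta$. Hence $K(\delta,\rho)$ is covered by that many balls of radius $2\rho$.

In Theorem 1, (15) gives $K(1/L,\rho)=K$. So $|K^\rho|=O(\rho^{2+\varepsilon_*})$ and $\dim_{\mathcal H}K\le n-2-\varepsilon_*$.

In Theorem 2, a point of $K$ at which $M(B_\rho)\not\to0$ lies in $K(1/l,2^{-k})$ for some $l\in\mathbb N$ and infinitely many $k$. For $d>n-2-\varepsilon_*$, the series $\sum_k2^{-kd}2^{k(n-2-\varepsilon_*)}$ converges. So these points form a set of dimension at most $n-2-\varepsilon_*$.

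If $n-2-\varepsilon_*<0$, the count is eventually less than one, so in both cases the set is empty.

**Part 3.** If $a$ does not depend on $z$, then $\Theta(B)=r$. If $u$ is continuous, then (6) and the concavity of $\varphi^{-1}$ give $\Theta(B)\le C(r+\operatorname{osc}_{2B}u)$. In either case $\Theta(B_r(x))\to0$ locally uniformly in $x$. So the counting applies to every compact $K\subset\Sigma$.

**Part 2.** Let $\Sigma_\infty=\{x\in\Omega:\ \limsup_{r\to0}\Theta(B_r(x))>0\}$. The set $\Sigma\setminus\Sigma_\infty$ is covered by the sets
$$K_j=\{x\in\Sigma:\ |x|\le j,\ B_{2/j}(x)\subset\Omega,\ \Theta(B_\rho(x))<t_{**}\text{ for all }\rho\le1/j\}.$$
The counting applies to each $K_j$.

Let $x\in\Sigma_\infty$ and $1<\bar p<p_\infty$. Along a sequence $r\to0$ we have $1+M(B_r(x))\ge\varphi(c_x/r)\ge c_x'r^{-\bar p}$, with $c_x,c_x'>0$. By Hölder's inequality,
$$\limsup_{r\to0}\ r^{\gamma\bar p-n}\int_{B_r(x)}|G|^{2\gamma}>0 .$$
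By (7), $|G|^{2\gamma}\in L^1_{\rm loc}$. So $\Sigma_\infty$ is empty if $\gamma\bar p\ge n$. Otherwise it is $\mathcal H^{n-\gamma\bar p}$-null, by the density lemma. Letting $\bar p\to p_\infty$ gives
$$\dim_{\mathcal H}\Sigma_\infty\le n-\gamma p_\infty\le n-p_\infty-\varepsilon.$$
This proves part 2 and its counterpart in Theorem 2.

**Part 1.** Let $x\in\Omega_0$, $e=E/(1+M)$ and $f=(1+|G|^2)^{1/2}$. Apply (8) to a cube inside its circumscribed ball. It shows that $e(Q)\to0$ uniformly as cubes $Q$ near $x$ shrink. Since $f$ is a $1$-Lipschitz function of $G$,
$$E(f;Q)\le E(Q)=e(Q)\big(E(f;Q)+\langle f\rangle_Q^2\big).$$
So $E(f;Q)\le2e(Q)\langle f\rangle_Q^2$ for small $Q$. The Gurov–Reshetnyak lemma gives $f\in L^m_{\rm loc}(\Omega_0)$ for all $m$. Since $|Du|\le f^2$, we get $u\in W^{1,m}_{\rm loc}(\Omega_0)$ for all $m$.

Finally, assume the hypotheses of Theorem 1 and $W+\omega=O(t^\alpha)$. By the previous paragraph, $M(B_\rho(y))=O(\rho^{-\delta})$ for every $\delta>0$, uniformly for $y$ near $x$. Hence $\Theta(B_\rho(y))\to0$ uniformly. So (13) holds with $\iota=L=1$, for one small radius and all centres near $x$. Lemma 8 gives $E(B_\rho(y))=O(\rho^{\alpha'/2})$ uniformly.

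By Campanato's criterion, $G$ is Hölder continuous near $x$. By (4), $V^{-1}$ is locally Hölder continuous, so $Du$ is Hölder continuous near $x$. ∎

## 6. Proof of Theorem 3

We first construct $u$ and a divergence-free flux $S$ with $S:Du\approx|Du|^p$. Extra components of $u$ record the position $x$, and this lets us write the coefficients as functions of $u$. The colouring in Step 2 is modelled on Assouad's embedding theorem. The rank-one formula in Step 4 is Souček's device [S].

Constants in this section may depend on $n,p,d,K$. Write $\rho(x)=\operatorname{dist}(x,K)$ and $U=\{0<\rho<2\}$. Choose $\beta>0$ with
$$\kappa:=p(1+\beta)<n-d.$$
By $d$-regularity, $|K^r|\le Cr^{n-d}$ for $r\le3$. Hence $\rho^{-\kappa}\in L^1(\Omega)$.

**Step 1: a field with positive divergence.** Summing over dyadic annuli gives $\int|x-y|^{-d-t}d\nu(y)\approx\rho(x)^{-t}$ on $U$, for each $t>0$. Put
$$F(x)=\int\frac{x-y}{|x-y|^{d+\kappa}}\,d\nu(y).$$
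Since $\kappa>1$, we have on $U$
$$\operatorname{div}F=(n-d-\kappa)\int\frac{d\nu(y)}{|x-y|^{d+\kappa}}\ge c\rho^{-\kappa},\qquad |D^jF|\le C_j\rho^{1-\kappa-j}\quad(j\ge0).$$

**Step 2: colours and labels.** By the $5r$-covering lemma, $U$ is covered by balls $B_i=B_{r_i}(x_i)$, with $x_i\in U$ and $r_i=\rho(x_i)/20$, such that the balls $B_i/5$ are disjoint.

On $4B_i$ we have $16r_i\le\rho\le24r_i$. So each $4B_i$ meets boundedly many of the others. Split the indices into finitely many classes $I_1,\dots,I_J$ such that the balls $4B_i$ in each class are disjoint.

By the volume bound on $K^r$, at most $Cr^{-d}$ indices have $r_i\ge r$. Order the balls by decreasing radius, so that $i\le Cr_i^{-d}$. Fix an integer $k\ge d/\beta$, and list $\mathbb Z^k$ as $\ell_1,\ell_2,\dots$ by nondecreasing norm. These labels are distinct, and
$$|\ell_i|\le Ci^{1/k}\le Cr_i^{-\beta}.$$

Choose $\chi_i\in C^\infty(U)$ supported in $2B_i$, with $\sum_i\chi_i^2=1$ on $U$. Choose $\psi_i\in C_c^\infty(4B_i)$ with $\psi_i=1$ on $2B_i$. We may arrange that $|D^j\chi_i|+|D^j\psi_i|\le C_jr_i^{-j}$.

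For $l=1,\dots,n$, fix a smooth divergence-free field $Y_l$, compactly supported in $\{|x|<4\}$, which equals $e_l$ on $\{|x|\le2\}$. For example, take $Y_l=\partial_m(x_m\psi)e_l-\partial_l(x_m\psi)e_m$, with $m\ne l$ and $\psi$ a cut-off.

**Step 3: the solution and its flux.** For $c=1,\dots,J$ and $l=1,\dots,n$, define on $U$
$$w^{c,l}=\sum_{i\in I_c}r_i^{\kappa-1-\beta}\chi_i^2F_l,\qquad t^c=\sum_{i\in I_c}\chi_i,\qquad y^c=\sum_{i\in I_c}\psi_i\Big(\frac{x-x_i}{r_i},\,\ell_i\Big)\in\mathbb R^n\times\mathbb R^k .$$
In the last sum, the scalar $\psi_i(x)$ multiplies the displayed vector. Put $u=(w,t,y)$, so that $N=J(2n+k+1)$.

Let $S$ be the matrix field whose row corresponding to $w^{c,l}$ is
$$S^{c,l}=\sum_{i\in I_c}r_i^{1+\beta-\kappa}\,Y_l\Big(\frac{x-x_i}{r_i}\Big),$$
and whose other rows vanish. Since $\kappa-1-\beta=(p-1)(1+\beta)$,
$$|D^ju|\le C_j\rho^{-\beta-j},\qquad |D^jS|\le C_j\rho^{-(p-1)(1+\beta)-j}. \tag{19}$$

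The same bounds hold for the partial sums, which are smooth in $\Omega$. By dominated convergence, the series for $u$ converges in $W^{1,p}(\Omega)$ and that for $S$ converges in $L^{p/(p-1)}(\Omega)$. Thus $u\in W^{1,p}(\Omega)$, and $\operatorname{div}S=0$ in all of $\Omega$.

Balls of one colour are disjoint, so on $U$
$$S:Du=\sum_i\operatorname{div}(\chi_i^2F)=\operatorname{div}F\ge c\rho^{-\kappa}. \tag{20}$$
By (19) and (20), $|Du|\approx\rho^{-1-\beta}$. In particular $m_0=\inf_U|Du|>0$. Moreover $|u|\ge|\ell_i|$ on $B_i\cap U$, so $|u|\to\infty$ as $\rho\to0$.

**Step 4: coefficients depending on $x$.** Put $e=Du/|Du|$ and $\tau=S/|Du|^{p-1}$. Then $\tau$ is bounded. After multiplying $S$ by a large constant, we may assume $\tau:e\ge2$. Define a symmetric operator on $\mathbb M$ by
$$\mathbb B(x)=(\tau:e)^{\frac{2-p}p}\Big(\mathrm{Id}+\frac{(\tau-e)\otimes(\tau-e)}{(\tau-e):e}\Big).$$
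On $U$ we have $c\,\mathrm{Id}\le\mathbb B\le C\,\mathrm{Id}$ and $|D^j\mathbb B|\le C_j\rho^{-j}$. Since $\mathbb Be=(\tau:e)^{(2-p)/p}\tau$,
$$(\mathbb BDu:Du)^{\frac{p-2}2}\,\mathbb BDu=S. \tag{21}$$

**Step 5: coefficients depending on $u$.** Let $I$ be the set of indices for which $2B_i$ meets $\Omega$. For these indices, $4B_i\subset U$.

Take a smooth $\zeta:\mathbb R^n\times\mathbb R^k\to[0,1]$, compactly supported in $\{|y'|<4,\ |y''|<\frac12\}$, with $\zeta(y',0)=1$ for $|y'|\le2$. Put
$$\mathcal B_*(y',y'')=\mathrm{Id}+\sum_{i\in I}\zeta(y',y''-\ell_i)\big(\mathbb B(x_i+r_iy')-\mathrm{Id}\big).$$
The summands have disjoint supports, because the labels are distinct lattice points. For $z=(w,t,y)\in\mathbb R^N$, put
$$\mathcal B(z)=\frac{\sum_c(t^c)^2\,\mathcal B_*(y^c)+(1-|t|^2)^2\,\mathrm{Id}}{|t|^2+(1-|t|^2)^2}.$$
This is a convex combination of $\mathrm{Id}$ and values of $\mathbb B$. So it is symmetric, bounded and uniformly positive. It is smooth, with bounded derivatives of every order.

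Let $x\in\Omega\setminus K$. Then $|t(x)|=1$. If $t^c(x)\ne0$, then $x\in2B_i$ for exactly one $i\in I_c$, and $y^c(x)=((x-x_i)/r_i,\ell_i)$. So $\mathcal B_*(y^c(x))=\mathbb B(x)$. Therefore $\mathcal B(u(x))=\mathbb B(x)$. By (21), $u$ is a weak solution in $\Omega$ of
$$\operatorname{div}a_1(u,Du)=0,\qquad a_1(z,\xi)=(\mathcal B(z)\xi:\xi)^{\frac{p-2}2}\mathcal B(z)\xi .$$

**Step 6: behaviour at $\xi=0$.** Let $\chi_0:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put $\chi(\xi)=\chi_0(\delta\log(|\xi|/m_0))$ and
$$a(z,\xi)=(1-\chi(\xi))|\xi|^{p-2}\xi+\chi(\xi)\,a_1(z,\xi).$$
Both $|\xi|^{p-2}\xi$ and $a_1$ have $\xi$-derivatives bounded below by $c|\xi|^{p-2}\mathrm{Id}$. The term containing $D\chi$ is $O(\delta|\xi|^{p-2})$. So (A1) holds for small $\delta>0$.

Also $|D^2_\xi a|\le C|\xi|^{p-3}$ and $|a|+|D_za|\le C|\xi|^{p-1}$. These give (A2) and (A3) with $s=0$ and Lipschitz moduli. There is no $x$-dependence, $b=0$, and $a(z,\xi)=|\xi|^{p-2}\xi$ for small $|\xi|$. So all the hypotheses of [ILV] hold.

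Since $|Du|\ge m_0$, we have $a(u,Du)=S$, so $u$ is a weak solution. It is smooth off $K$ and unbounded near every point of $K$. By part 1 of Theorem 1, $\Sigma=K$. ∎

For $p=2$, Step 5 gives a quasilinear system $\operatorname{div}(\mathcal B(u)Du)=0$ with smooth, symmetric, uniformly elliptic coefficients. So for $n\ge3$ the classical threshold $n-2$ for such systems is also optimal.

## References

- [BDHS] V. Bögelein, F. Duzaar, J. Habermann, C. Scheven, *Partial Hölder continuity for discontinuous elliptic problems with VMO-coefficients*, Proc. Lond. Math. Soc. 103 (2011).
- [C] S. Campanato, *Hölder continuity and partial Hölder continuity results for $H^{1,q}$-solutions of non-linear elliptic systems with controlled growth*, Rend. Sem. Mat. Fis. Milano 52 (1982).
- [DKMS] C. De Filippis, J. Kristensen, G. Mingione, A. Strong, *The singular set of minima of multiple integrals*, arXiv:2609.11546.
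- [DE] L. Diening, F. Ettwein, *Fractional estimates for non-differentiable elliptic systems with general growth*, Forum Math. 20 (2008).
- [DSV] L. Diening, B. Stroffolini, A. Verde, *Everywhere regularity of functionals with $\varphi$-growth*, Manuscripta Math. 129 (2009).
- [FM] M. Foss, G. Mingione, *Partial continuity for elliptic problems*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008).
- [G] E. Giusti, *Direct Methods in the Calculus of Variations*, World Scientific, 2003.
- [GR] L. G. Gurov, Yu. G. Reshetnyak, *An analog of the concept of functions with bounded mean oscillation*, Siberian Math. J. 17 (1976).
- [ILV] T. Isernia, C. Leone, A. Verde, *Partial regularity result for non-autonomous elliptic systems with general growth*, arXiv:2108.13829.
- [KM1] J. Kristensen, G. Mingione, *The singular set of minima of integral functionals*, Arch. Ration. Mech. Anal. 180 (2006).
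- [KM2] J. Kristensen, G. Mingione, *The singular set of Lipschitzian minima of multiple integrals*, Arch. Ration. Mech. Anal. 184 (2007).
- [M1] G. Mingione, *The singular set of solutions to non-differentiable elliptic systems*, Arch. Ration. Mech. Anal. 166 (2003).
- [M2] G. Mingione, *Bounds for the singular set of solutions to non linear elliptic systems*, Calc. Var. Partial Differential Equations 18 (2003).
- [O] J. Ok, *Partial Hölder regularity for elliptic systems with non-standard growth*, J. Funct. Anal. 274 (2018).
- [S] J. Souček, *Singular solutions to linear elliptic systems*, Comment. Math. Univ. Carolin. 25 (1984).
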